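\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Signed Polar Coordinates and a Short Proof of Well-Posedness\\
for the 2D Boussinesq Wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the wave kinetic equation (WKE) for two-dimensional internal waves
with an angular cut-off. Xiang recently proved that its collision operator is
bounded on the weighted spaces $L^\infty_m$, $m>4$, by analyzing three families
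of resonance curves arc by arc. We give a short proof with no case
distinctions. In signed polar coordinates the three families become one, and
the estimate follows from two trigonometric inequalities and an elementary
integral. The argument gives the constant $C_m\varepsilon^{-3}$, where
$\varepsilon$ is the cut-off scale. The same formulas show that the bound is
false for $m\le4$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on internal waves}

Weak internal waves in a stratified fluid exchange energy through resonant
triads~\cite{MB,Ripa}. For Boussinesq flow in a vertical plane,
Shavit--B\"uhler--Shatah~\cite{SBS24} derived a kinetic equation for this
exchange, and they studied its power-law spectra in~\cite{SBS25}. The equation
couples right-going and left-going waves. Since the frequency of a wave depends
only on its direction, a resonant triad can contain wave vectors of very
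different lengths. Controlling such triads is the main difficulty in estimating
the collision operator.

\subsection{Mathematical wave kinetic theory}

Germain--Ionescu--Tran~\cite{GIT} solved four-wave kinetic equations with radial
dispersion, locally in time, by bounding the collision operator in weighted
spaces and applying a fixed-point argument. Ampatzoglou--L\'eger~\cite{AL}
showed that well-posedness in weighted $L^\infty$ can fail when the kernel grows
too fast. For water waves, Deng--Ionescu--Pusateri~\cite{DIP} use energy
estimates in place of a bound on the operator.

The Boussinesq WKE was treated by Xiang~\cite{Xiang}, whose proof is the only
one we know of the theorem below. It parametrizes the resonance curves for the
sign configurations $(+,+,+)$, $(+,+,-)$ and $(+,-,-)$ separately. Each curve is
then divided into arcs, according to the direction of the output mode and the
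distance to cusps, corners and asymptotic ends. This occupies Sections~3--5
of~\cite{Xiang} and uses some twenty lemmas. Our purpose is to replace that
analysis by a single computation.

\subsection{The WKE with angular cut-off}
\label{sec:WKE}

We keep the notation and normalization of~\cite{Xiang}. A mode is a pair
$\alpha=(\sigma_\alpha,k_\alpha)\in\{\pm1\}\times\mathbb R^2$, and $\int d\alpha$
stands for $\sum_{\sigma_\alpha}\int dk_\alpha$. If
$k_\alpha=|k_\alpha|(\cos\theta_\alpha,\sin\theta_\alpha)\ne0$, the frequency of
the mode is $\omega_\alpha=\sigma_\alpha\cos\theta_\alpha$. For a triad
$(\alpha,\beta,\gamma)$, with $j$ running over its three members, put
\[
  \Xi_1:=\sum_j\omega_j,\qquad
  \Xi_2:=\sum_jk_j,\qquad
  \Gamma:=\pi^2\Bigl(\sum_j\sigma_j\sin\theta_j\Bigr)
               \Bigl(\sum_j\sigma_j|k_j|\Bigr).
\]

Let $0<\varepsilon\le\frac12$. The cut-off $\chi_j=\chi_\varepsilon(\theta_j)$
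is a smooth function of $|\omega_j|$ with values in $[0,1]$, such that
\begin{equation}\label{eq:cutoff}
  \chi_j\ne0\quad\Longrightarrow\quad
  |\omega_j|\ge\varepsilon\ \text{ and }\
  \bigl||\omega_j|-\tfrac12\bigr|\ge\varepsilon .
\end{equation}
It equals $1$ when both quantities in \eqref{eq:cutoff} exceed $2\varepsilon$.
The equation is $\partial_tn=\mathcal C(n)$, where
\begin{equation}\label{eq:C}
\begin{aligned}
  \mathcal C(n)(\alpha)&:=\int\omega_\alpha\bigl(\omega_\alpha n_\beta n_\gamma
     +\omega_\gamma n_\alpha n_\beta+\omega_\beta n_\alpha n_\gamma\bigr)\,
     d\mu_\alpha,\\
  d\mu_\alpha&:=\chi_\alpha\chi_\beta\chi_\gamma\,\Gamma^2\,
     \delta(\Xi_1)\,\delta(\Xi_2)\,d\beta\,d\gamma .
\end{aligned}
\end{equation}
The integral is taken over $k_\beta,k_\gamma\ne0$, and it is understood to vanish
when $k_\alpha=0$ or $\chi_\alpha=0$.

As in~\cite{Xiang}, the delta functions have their co-area meaning. If a smooth
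map $F$ has surjective differential along $\{F=0\}$, then $\delta(F)\,dx$ is
surface measure on that set divided by $\det(DF\,DF^{\top})^{1/2}$. Locally this
measure is the weak limit of $\rho(F)\,dx$ as $\rho$ runs through an approximate
identity, so it may be computed in any smooth coordinates. The rank condition is
checked in Lemma~\ref{lem:param}.

\subsection{Main Results}

\begin{definition}
Write $\langle k\rangle=(1+|k|^2)^{1/2}$. We denote by $L^\infty_m$ the Banach
space of Borel functions $n:\{\pm1\}\times\mathbb R^2\to\mathbb R$ for which
\[
  \|n\|_{L^\infty_m}:=\sup_\alpha\,\langle k_\alpha\rangle^m|n_\alpha|<\infty .
\]
\end{definition}

In~\cite{Xiang} this symbol denotes the nonnegative functions in this space. We
allow both signs and prove that the flow preserves nonnegativity. The next two
statements thus contain Theorem~1.2 and Corollary~1.3 of~\cite{Xiang}.

\begin{theorem}[Boundedness of the collision operator]\label{thm:main}
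Let $m>4$ and $0<\varepsilon\le\frac12$. For every $n\in L^\infty_m$, the
integral \eqref{eq:C} converges absolutely at every $\alpha$, and
\[
  \|\mathcal C(n)\|_{L^\infty_m}\le C_m\,\varepsilon^{-3}\,\|n\|_{L^\infty_m}^2,
\]
where $C_m$ depends only on $m$.
\end{theorem}

\begin{corollary}[Local well-posedness]\label{cor:LWP}
Let $m,\varepsilon$ be as above, let $R>0$, and set $T=\varepsilon^3/(8C_mR)$.
If $\|n_0\|_{L^\infty_m}\le R$, then $\partial_tn=\mathcal C(n)$ has a unique
solution $n\in C([0,T],L^\infty_m)$ with $n(0)=n_0$. The map $n_0\mapsto n$ is
Lipschitz on this ball of data. If $n_0\ge0$, then $n(t)\ge0$ for all
$t\in[0,T]$.
\end{corollary}

\paragraph{Contributions and scope.}
The theorem, for fixed $\varepsilon$, and the choice of cut-off are due to
Xiang. What is new is the proof. We absorb the branch sign into the radial
variable, so that there is only one resonance manifold, and we never solve for
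the endpoints of its arcs. A half-angle identity bounds the collision kernel on
the whole manifold at once (Lemma~\ref{lem:kernel}). A second inequality
(Lemma~\ref{lem:transversal}) disposes of the remaining Jacobian. As a
by-product, the power of $\varepsilon$ is explicit and independent of $m$.
We also settle the endpoint $m=4$, which is left open at the end of Section~4
of~\cite{Xiang}: the estimate fails there.

Several ingredients are borrowed. The signed radius $\sigma|k|$ is the
horizontal slowness of~\cite{Ripa,SBS24}, and signed wave numbers are also
standard for helical triads~\cite{Waleffe}. A reduction of the collision
integral to one dimension appears in~\cite{SBS25}. Solving the momentum
constraint by the law of sines is the starting point of~\cite{Xiang}, and
Lemma~\ref{lem:param} is a symmetric form of the co-area factors computed there.
That paper also observes that $\Gamma$ vanishes at the cusps, which leads to the
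threshold $m=4$. The half-angle identity is classical triangle trigonometry.
The reduction to one weighted integral and the fixed-point step follow the
scheme of~\cite{GIT}. No result of these papers is used in the proofs.

\subsection{Organization of the article}

Section~\ref{sec:geometry} describes the resonance manifold and its measure.
Section~\ref{sec:estimates} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:LWP}. Section~\ref{sec:unbounded}, which is not needed for
these results, treats $m\le4$. Constants implied by $\lesssim$ and $\sim$ depend
at most on $m$.

\section{Resonance Geometry}
\label{sec:geometry}

\subsection{Signed polar coordinates}

Set $s_j:=\sigma_j|k_j|$. Let $\phi_j:=\theta_j$ if $\sigma_j=+1$, and
$\phi_j:=\theta_j+\pi$ if $\sigma_j=-1$. The nonzero modes of both branches then
correspond bijectively to the pairs
$(s_j,\phi_j)\in(\mathbb R\setminus\{0\})\times\mathbb R/2\pi\mathbb Z$, and
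\[
  k_j=s_j(\cos\phi_j,\sin\phi_j),\qquad
  \omega_j=\cos\phi_j,\qquad
  \Gamma=\pi^2\Bigl(\sum_j\sin\phi_j\Bigr)\Bigl(\sum_js_j\Bigr).
\]
Moreover $d\beta=|s_\beta|\,ds_\beta\,d\phi_\beta$, and likewise for $\gamma$.
The branch signs no longer appear.

\subsection{Parametrization and co-area representation}

Fix an output mode $\alpha$ with $\omega_\alpha\ne0$, and write
\[
  a:=\phi_\gamma-\phi_\beta,\qquad b:=\phi_\alpha-\phi_\gamma .
\]
Let $\Sigma_\alpha$ be the set of pairs $(\phi_\beta,\phi_\gamma)$ such that
$\Xi_1=0$ and $\sin a\,\sin b\,\sin(a+b)\ne0$.

\begin{lemma}[The resonant measure]\label{lem:param}
The resonance manifold $\{\Xi_1=0,\ \Xi_2=0\}$ is the graph over $\Sigma_\alpha$
given by
\begin{equation}\label{eq:sines}
  s_\beta\sin a=s_\alpha\sin b,\qquad s_\gamma\sin a=-s_\alpha\sin(a+b).
\end{equation}
With $d\nu:=\delta(\Xi_1)\,d\phi_\beta\,d\phi_\gamma$ on $\Sigma_\alpha$, one has
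\begin{equation}\label{eq:measure}
  \delta(\Xi_1)\,\delta(\Xi_2)\,d\beta\,d\gamma
  =\frac{|s_\beta s_\gamma|}{|\sin a|}\,d\nu .
\end{equation}
Finally, for every $2\pi$-periodic Borel function $h\ge0$,
\begin{equation}\label{eq:nu}
  \int h(\phi_\gamma)\,|\sin\phi_\beta|\,d\nu\le2\int_0^{2\pi}h(\phi)\,d\phi,
  \qquad\text{and}\qquad
  \int|\sin a|\,d\nu\le8\pi .
\end{equation}
\end{lemma}

\begin{proof}
If a resonant triad had $\sin a=0$, its wave vectors would be collinear. Each
frequency would then be $\pm\omega_\alpha$, and three such numbers cannot add up
to zero. Hence $\Xi_2=0$ is a linear system for $(s_\beta,s_\gamma)$ with
determinant $\sin a\ne0$. Cramer's rule gives \eqref{eq:sines}, and the solution
has $s_\beta s_\gamma\ne0$ exactly when $\sin b\,\sin(a+b)\ne0$.

Near a resonant triad we may therefore use $(\phi_\beta,\phi_\gamma,\Xi_2)$ as
coordinates, and
\[
  d\beta\,d\gamma=\frac{|s_\beta s_\gamma|}{|\sin a|}\,
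  d\phi_\beta\,d\phi_\gamma\,d\Xi_2 .
\]
The function $\Xi_1=\omega_\alpha+\cos\phi_\beta+\cos\phi_\gamma$ depends only on
the angles. Its gradient does not vanish, because
\begin{equation}\label{eq:sina}
  |\sin a|\le|\sin\phi_\beta|+|\sin\phi_\gamma| .
\end{equation}
This proves the rank condition of Section~\ref{sec:WKE}, and \eqref{eq:measure}
follows.

The part of $\Sigma_\alpha$ where $\sin\phi_\beta\ne0$ lies on the two graphs
$\phi_\beta=\pm\arccos(-\omega_\alpha-\cos\phi_\gamma)$. On each of them
$d\nu=d\phi_\gamma/|\sin\phi_\beta|$, which gives the first bound in
\eqref{eq:nu}. That bound also holds with $\beta$ and $\gamma$ exchanged. Taking
$h=1$ in both versions and using \eqref{eq:sina}, we obtain the second.
\end{proof}

\section{Estimates on the Resonance Manifold}
\label{sec:estimates}

\subsection{A priori boundedness estimate}

\begin{proposition}\label{prop:key}
For $m>4$,
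\[
  M:=\sup_\alpha\int\langle k_\beta\rangle^{-m}\,d\mu_\alpha
  \lesssim\varepsilon^{-3}.
\]
\end{proposition}

The proof rests on two pointwise inequalities, one for each part of the cut-off.

\begin{lemma}[Kernel bound]\label{lem:kernel}
At a resonant triad with $|\omega_\alpha|,|\omega_\beta|\ge\varepsilon$,
\[
  \Gamma^2\,\frac{|s_\beta s_\gamma|}{|\sin a|}
  \lesssim\varepsilon^{-2}\,|s_\alpha|\,|s_\beta|^3 .
\]
\end{lemma}

\begin{proof}
We have
\[
  \sin a+\sin b-\sin(a+b)
  =\sin a\,(1-\cos b)+\sin b\,(1-\cos a)
  =\sin a\,\sin b\,\bigl(\tan\tfrac a2+\tan\tfrac b2\bigr).
\]
Multiplying by $s_\alpha/\sin a$ and using \eqref{eq:sines}, we find
\begin{equation}\label{eq:half-angle}
  s_\alpha+s_\beta+s_\gamma
  =s_\beta\sin a\,\bigl(\tan\tfrac a2+\tan\tfrac b2\bigr).
\end{equation}
Frequency resonance gives
\[
  \varepsilon\le|\omega_\alpha|=|\cos\phi_\beta+\cos\phi_\gamma|
     \le2\bigl|\cos\tfrac a2\bigr|,\qquad
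  \varepsilon\le|\omega_\beta|=|\cos\phi_\alpha+\cos\phi_\gamma|
     \le2\bigl|\cos\tfrac b2\bigr|.
\]
Both tangents are thus at most $2/\varepsilon$ in absolute value, and
$|\Gamma|\le12\pi^2\varepsilon^{-1}|s_\beta\sin a|$. The lemma follows, since
$|s_\gamma\sin a|\le|s_\alpha|$ by \eqref{eq:sines}.
\end{proof}

\begin{lemma}[Transversality]\label{lem:transversal}
If $\bigl||\omega_\alpha|-\frac12\bigr|\ge\varepsilon$, then
$|\sin\phi_\beta|+|\sin b|\ge\varepsilon$ on $\Sigma_\alpha$.
\end{lemma}

\begin{proof}
Put $\eta:=1-|\omega_\beta|$, so that
$0\le\eta\le\sin^2\phi_\beta\le|\sin\phi_\beta|$. The hypothesis gives
$|\omega_\beta+2\omega_\alpha|\ge\bigl|2|\omega_\alpha|-1+\eta\bigr|
\ge2\varepsilon-\eta$. Since
$\omega_\gamma^2-\omega_\alpha^2=\sin b\,\sin(\phi_\alpha+\phi_\gamma)$ and
$\omega_\gamma=-\omega_\alpha-\omega_\beta$, we obtain
\[
  |\sin b|\ge|\omega_\gamma^2-\omega_\alpha^2|
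  =|\omega_\beta|\,|\omega_\beta+2\omega_\alpha|
  \ge(1-\eta)(2\varepsilon-\eta)\ge2\varepsilon-2\eta .
\]
The last step uses $\varepsilon\le\frac12$. Hence
$|\sin b|+2|\sin\phi_\beta|\ge2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By \eqref{eq:cutoff}, both lemmas apply wherever
$\chi_\alpha\chi_\beta\chi_\gamma\ne0$. With \eqref{eq:measure} they give
\[
  \int\langle k_\beta\rangle^{-m}\,d\mu_\alpha
  \lesssim\varepsilon^{-3}\int|s_\alpha|\,\langle s_\beta\rangle^{3-m}
     \bigl(|\sin\phi_\beta|+|\sin b|\bigr)\,d\nu .
\]
By \eqref{eq:sines}, $|s_\beta|\ge|s_\alpha\sin b|$, and
$b=\phi_\alpha-\phi_\gamma$ is a function of $\phi_\gamma$ alone. So
\eqref{eq:nu} and the inequality $\sin b\ge2b/\pi$ on $[0,\frac\pi2]$ yield
\[
  \int|s_\alpha|\,\langle s_\beta\rangle^{3-m}\,|\sin\phi_\beta|\,d\nu
  \le2\int_0^{2\pi}|s_\alpha|\,\langle s_\alpha\sin b\rangle^{3-m}\,db
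  \le4\pi\int_0^\infty\langle r\rangle^{3-m}\,dr,
\]
which is finite because $m>4$. For the other term, \eqref{eq:sines} and
\eqref{eq:nu} give
\[
  \int|s_\alpha|\,\langle s_\beta\rangle^{3-m}\,|\sin b|\,d\nu
  =\int|s_\beta|\,\langle s_\beta\rangle^{3-m}\,|\sin a|\,d\nu
  \le\int|\sin a|\,d\nu\le8\pi . \qedhere
\]
\end{proof}

\subsection{Proof of the main results}

In this subsection $\|\cdot\|$ is the norm of $L^\infty_m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal C(n)=G(n,n)+n\,\Lambda(n)$, where
\[
  G(f,g)(\alpha):=\omega_\alpha^2\int f_\beta g_\gamma\,d\mu_\alpha,\qquad
  \Lambda(g)(\alpha):=\omega_\alpha\int
     (\omega_\gamma g_\beta+\omega_\beta g_\gamma)\,d\mu_\alpha .
\]
On the resonance manifold
$\langle k_\alpha\rangle\le2\max(\langle k_\beta\rangle,\langle k_\gamma\rangle)$,
and so
\[
  \langle k_\alpha\rangle^m\langle k_\beta\rangle^{-m}\langle k_\gamma\rangle^{-m}
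  \le2^m\bigl(\langle k_\beta\rangle^{-m}+\langle k_\gamma\rangle^{-m}\bigr).
\]
The measure $\mu_\alpha$ is symmetric in $\beta$ and $\gamma$, and
$|\omega_j|\le1$. By Proposition~\ref{prop:key}, the integrals converge
absolutely and
\begin{equation}\label{eq:bilinear}
  \|G(f,g)\|+\|f\,\Lambda(g)\|\le(2^{m+1}+2)M\,\|f\|\,\|g\|
  \le C_m\varepsilon^{-3}\|f\|\,\|g\| .
\end{equation}
They are Borel in $\alpha$ by Fubini's theorem, since the two graphs in the
proof of Lemma~\ref{lem:param} cover $\Sigma_\alpha$ up to finitely many points.
Taking $f=g=n$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LWP}]
By \eqref{eq:bilinear}, $\mathcal C$ is Lipschitz on bounded sets. On the ball
$\|n\|\le2R$ its Lipschitz constant is at most $4C_m\varepsilon^{-3}R=1/(2T)$.
Hence $n\mapsto n_0+\int_0^t\mathcal C(n(\tau))\,d\tau$ maps the ball of radius
$2R$ in $C([0,T],L^\infty_m)$ to itself and contracts distances by a factor
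$\frac12$. This gives existence and Lipschitz dependence on $n_0$. Uniqueness
follows from Gr\"onwall's inequality.

Now let $n_0\ge0$. The same argument solves
$\partial_tn=G(|n|,|n|)+n\,\Lambda(n)$ on $[0,T]$. For each $\alpha$, the
function $y(t)=n_\alpha(t)$ satisfies $y'\ge\lambda(t)y$, where
$\lambda(t)=\Lambda(n(t))(\alpha)$ is continuous. Thus $n\ge0$. It follows that
$n$ solves $\partial_tn=\mathcal C(n)$, so it is the solution found above.
\end{proof}

\section{Unboundedness of the Collision Operator for
\texorpdfstring{$m\le4$}{m at most 4}}
\label{sec:unbounded}

\begin{proposition}
Let $m\le4$ and $0<\varepsilon<\frac1{12}$. Define $n(+,k):=0$ and
$n(-,k):=\langle k\rangle^{-m}$. Then $\|n\|_{L^\infty_m}=1$, but
$\sup_k\langle k\rangle^m\,\mathcal C(n)(+,k)=\infty$.
\end{proposition}

\begin{proof}
Take $s_\alpha=R\ge1$ and $\phi_\alpha=\arccos\frac13$. Then $n_\alpha=0$, so
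$\mathcal C(n)(\alpha)=\frac19\int n_\beta n_\gamma\,d\mu_\alpha$. The integrand
is nonnegative, and we keep only the arc
\[
  \phi_\gamma=\phi_\alpha-b,\qquad
  \phi_\beta=\arccos\bigl(-\tfrac13-\cos\phi_\gamma\bigr),\qquad 0<b<b_0 .
\]
At $b=0$ the frequencies are $(\frac13,-\frac23,\frac13)$, the three numbers
$\sin\phi_j$ are positive, and $-\pi<a<0$. Choose $b_0>0$ small, independently
of $R$. Then the three cut-offs equal $1$ on the arc, and \eqref{eq:sines} and
\eqref{eq:half-angle} give
\[
  -s_\beta\sim Rb,\qquad -s_\gamma\sim R,\qquad |\Gamma|\sim Rb,\qquad
  |\sin a|\sim1,\qquad d\nu\sim db .
\]
In particular, $\beta$ and $\gamma$ both lie on the branch $\sigma=-1$. By
\eqref{eq:measure},
\[
  \langle R\rangle^m\,\mathcal C(n)(\alpha)
  \gtrsim\int_0^{b_0}(Rb)^3\langle Rb\rangle^{-m}R\,db
  =\int_0^{Rb_0}r^3\langle r\rangle^{-m}\,dr .
\]
For $m\le4$, the right-hand side tends to infinity with $R$.
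\end{proof}

\end{document}
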